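# Exact transition points and fraction of localized states in quasiperiodic lattices with fixed mobility edges

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the mobility phase diagram of the generalized Ganeshan-Pixley-Das Sarma model for every irrational frequency $b$, with both bounded ($|\alpha|<1$) and unbounded ($|\alpha|\ge1$) potentials. In this model a parameter $\delta$ moves states across mobility edges that stay fixed. We show that the fraction of states between the edges is given exactly by the density of states of one tridiagonal operator, which does not depend on the modulation strengths. The transition points in $\delta$, previously known only approximately, are fixed by the extreme points of its spectrum. For the bounded potential, we prove that as $|\alpha|\to1$ localization sets in at a strength comparable to $\min_{q\ge1}[q(1-|\alpha|)^2+(1-|\alpha|)\,\mathrm{dist}(qb,\mathbb Z)]$. For the golden mean this scales as $(1-|\alpha|)^{3/2}$, whereas the existing estimate scales as $(1-|\alpha|)^2$. For the unbounded potential, we obtain the strength at which the last critical state disappears in algebraic form on a dense set of $\alpha$, which determines it for all $|\alpha|\ge1$. We also show that no completely critical region exists.

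## I. Introduction

Whether a particle can travel through a disordered lattice depends on its energy. Localized and extended states may share one spectrum, with a mobility edge between them [1,2]. Two pieces of information are needed to describe such a system: where the edge lies, and how many states lie on each side of it. The second decides whether the system is completely extended, partially localized or completely localized.

One-dimensional quasiperiodic lattices often allow the first question to be answered exactly. After the work of Aubry and André [3], exact mobility edges were found for exponentially decaying hopping [4] and for the Ganeshan-Pixley-Das Sarma (GPD) model [5], which has been realized with cold atoms [6]. Using Avila's global theory [7], Wang, Xia, You, Zheng and Zhou proved that the GPD edge separates absolutely continuous spectrum from Anderson localization [8]. Their criterion for coexistence involves the lowest and highest energies, which are themselves unknown functions of the coupling. Unbounded versions of the model have anomalous mobility edges between critical and localized states [9,10].

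Wang, Zhang, Wang and Chen [11] added a modulation parameter $\delta$ to the GPD potential. It leaves the edges in place and moves the spectrum across them. For the bounded potential they found five regions of $\delta$ and estimated the transition points by expressions that do not contain the frequency. For the unbounded potential they observed numerically that the critical states gradually disappear, and that a completely critical region is difficult to reach.

In this work we answer the second question for this model. We derive an exact formula for the number of states between the edges, valid for finite and infinite chains. It gives necessary and sufficient conditions for each region. We then show that both estimates of Ref. [11] are strictly too small in magnitude at every irrational frequency. For the onset of localization, the estimate is too small by a factor that diverges as $|\alpha|\to1$, at a rate set by the Diophantine properties of the frequency. Finally, we solve for the threshold of the unbounded model on a dense set of $\alpha$.

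Section II A introduces the model and Sec. II B derives the counting formula. Section II C gives the transition points. Sections II D and II E treat the onset of localization and the unbounded potential. Section III is a summary, and the estimates are proved in two appendices.

## II. Model and results

### A. Model

With the hopping amplitude as the unit of energy, the model of Ref. [11] is

$$
(H\phi)_n=\phi_{n-1}+\phi_{n+1}+\frac{\lambda\cos(2\pi nb+\theta)+\delta}{1-\alpha\cos(2\pi nb+\theta)}\,\phi_n . \tag{1}
$$

Throughout, $\alpha\neq0$ and $b$ is an arbitrary irrational number. We write

$$
a=|\alpha|,\qquad \omega=2\pi b,\qquad \Delta=\delta+\frac{\lambda}{\alpha},\qquad w=2\max\{1,1/a\}.
$$

Let $x_n=n\omega+\theta$ if $\alpha<0$, and $x_n=n\omega+\theta+\pi$ if $\alpha>0$. Then

$$
H+\frac{\lambda}{\alpha}=T+\Delta\,C^{-1},\qquad (T\phi)_n=\phi_{n-1}+\phi_{n+1},\qquad C=\mathrm{diag}(1+a\cos x_n). \tag{2}
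$$

For $a\ge1$ we exclude the countably many phases at which an entry of $C$ vanishes.

The ordinary and anomalous mobility edges are the endpoints of the window

$$
\mathcal W=\{E:\ |E+\lambda/\alpha|\le w\}.
$$

On the spectrum, the Lyapunov exponent is zero in $\mathcal W$ and positive outside [8–11]. For $a<1$ and Diophantine $b$, the spectrum is purely absolutely continuous in the interior of $\mathcal W$ for all $\theta$, and Anderson localization holds outside $\mathcal W$ for almost all $\theta$ [8]. That theorem covers Eq. (1), which is the GPD model with coupling $\lambda+\alpha\delta$ and energy shift $\delta$. For $a\ge1$ and $\Delta\ne0$, absolutely continuous spectrum is excluded [12], and the states in $\mathcal W$ are called critical. We use these results only to name the states. The derivations below do not depend on them.

Let $N_L$ be the number of eigenvalues in $\mathcal W$ for a chain of $L$ sites with open ends. We study

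$$
F(\Delta)=\lim_{L\to\infty}N_L/L ,
$$

the fraction of extended states for $a<1$ and of critical states for $a\ge1$. The density of states of $H$ has no atoms, and its support is the almost sure spectrum [13]. Thus $F=1$ means that the spectrum lies in $\mathcal W$, and $F=0$ means that it misses the interior of $\mathcal W$.

### B. Counting the states between the mobility edges

We first work on $L$ sites, using the counting argument behind the Birman-Schwinger principle [14]. There $\|T\|<2\le w$, so $D_\pm=w\pm T$ are positive definite. Define

$$
K_\pm=D_\pm^{1/2}\,C\,D_\pm^{1/2}.
$$

The transformation $\phi_n\to(-1)^n\phi_n$ exchanges $K_+$ and $K_-$, and $K_+$ is similar to the tridiagonal matrix $C(w+T)$. All three matrices therefore have the same real, nonzero eigenvalues $\kappa_1,\dots,\kappa_L$. From Eq. (2),

$$
H+\frac{\lambda}{\alpha}\mp w=D_\mp^{1/2}\left(\Delta K_\mp^{-1}\mp1\right)D_\mp^{1/2}.
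$$

By Sylvester's law of inertia, the number of eigenvalues of $H$ above $\mathcal W$ is the number of $j$ with $\Delta/\kappa_j>1$. The number below $\mathcal W$ is the number of $j$ with $\Delta/\kappa_j<-1$. Hence

$$
N_L=\#\{j:\ |\kappa_j|\ge|\Delta|\}. \tag{3}
$$

The $\kappa_j$ depend on neither $\lambda$ nor $\delta$. A single diagonalization thus gives every value of $\delta$ at which a state crosses an edge.

To take $L\to\infty$, we introduce the Jacobi operator $J$ on $\ell^2(\mathbb Z)$,

$$
(Ju)_n=d_nu_n+\frac a2\sqrt{d_nd_{n+1}}\,u_{n+1}+\frac a2\sqrt{d_nd_{n-1}}\,u_{n-1},\qquad d_n=w+2\cos x_n\ge0. \tag{4}
$$

Equivalently, $J=\mathcal D^{1/2}(1+\frac a2T)\mathcal D^{1/2}$ with $\mathcal D=\mathrm{diag}(d_n)$. Let $\tau(X)$ denote the average over $\theta$ of the matrix element $X_{00}$. The density of states $\nu$ of $J$ is the probability measure with moments $\tau(J^m)$.

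Since the coefficients are continuous functions sampled along an irrational rotation, the spectrum $\sigma(J)$ is independent of $\theta$ and equals the support of $\nu$ [13]. The measure $\nu$ has no atoms. Indeed, for almost every $\theta$ all $d_n$ are positive, so each eigenspace has dimension at most two. Averaging its projection over $L$ sites gives $\nu(\{\kappa\})\le2/L$ for every $L$.

Away from the ends of the chain, the diagonal entries of $[C(w+T)]^m$ are the values at $x_n$ of a fixed trigonometric polynomial. Equidistribution of $x_n$ gives

$$
\frac1L\sum_j\kappa_j^m\ \longrightarrow\ \tau\big([C(w+T)]^m\big).
$$

We now apply Aubry duality [3]. Let $U=\mathrm{diag}(e^{ix_n})$ and $(S\phi)_n=\phi_{n+1}$. The value of $\tau$ on any polynomial in $U^{\pm1},S^{\pm1}$ is determined by

$$
SU=e^{i\omega}US,\qquad \tau(U^jS^l)=\delta_{j0}\delta_{l0}.
$$

Both relations survive the substitution $(U,S)\to(S^{-1},U)$, which sends $C$ to $1+\frac a2T$ and $w+T$ to $\mathcal D$. The limit above is therefore $\tau([(1+\frac a2T)\mathcal D]^m)=\tau(J^m)$.

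The $\kappa_j$ are uniformly bounded, so their distribution converges weakly to $\nu$. Since $\nu$ has no atoms, Eq. (3) yields, for every admissible phase,

$$
\boxed{F(\Delta)=\nu\big(\{\kappa:\ |\kappa|>|\Delta|\}\big).} \tag{5}
$$

In particular, $F$ is continuous, even, and nonincreasing in $|\Delta|$. Every fraction strictly between $0$ and $1$ is attained by some $\delta$, and there is no reentrant behavior as $|\Delta|$ grows. The function $F$ is constant near $\Delta$ exactly when neither $\Delta$ nor $-\Delta$ belongs to $\sigma(J)$.

The moments of $\nu$ give sum rules. We have $\tau(J)=w$, and $J\ge0$ for $a\le1$. Also, $d_n^2$ and $d_nd_{n+1}$ have averages $w^2+2$ and $w^2+2\cos\omega$. It follows that

$$
\int_{-\infty}^{\infty}F\,d\delta=\frac4a\quad(a\le1),\qquad
\int_{-\infty}^{\infty}|\Delta|\,F\,d\delta=w^2+2+\frac{a^2}{2}\,(w^2+2\cos\omega)\quad(a>0). \tag{6}
$$

The area under the extended fraction is thus the same for all frequencies.

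### C. Exact transition points

Set

$$
\Delta_-=\min\sigma(J),\qquad \Delta_+=\max\sigma(J).
$$

Because $J$ has nonnegative entries, $\Delta_+=\|J\|$. For $a<1$ we have $J\ge(1-a)(w-2)>0$, so $0<\Delta_-<\Delta_+$. Equation (5) then gives

$$
\begin{aligned}
&\text{completely extended }(F=1)&&\iff\ |\Delta|\le\Delta_-,\\
&\text{partially localized }(0<F<1)&&\iff\ \Delta_-<|\Delta|<\Delta_+,\\
&\text{completely localized }(F=0)&&\iff\ |\Delta|\ge\Delta_+ .
\end{aligned} \tag{7}
$$

The four transition points are exactly $\delta=-\lambda/\alpha\pm\Delta_-$ and $\delta=-\lambda/\alpha\pm\Delta_+$. Equation (7) also applies when $\delta$ is an arbitrary function of $\lambda$. In the present notation, the estimates of Ref. [11] read

$$
\Delta_-\approx\frac{2(1-a)^2}{a},\qquad \Delta_+\approx\frac{2(1+a)}{a}. \tag{8}
$$

We prove three statements about the true values in Appendix A. First, for all $a>0$,

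$$
\frac{2\rho}{w}\ \le\ \Delta_+-w(1+a)\ \le\ 2|\rho|,\qquad \rho=1+a\cos\omega . \tag{9}
$$

For $a<1$, the term $w(1+a)$ is the second estimate in Eq. (8), and $\rho>0$. Extended states therefore always survive beyond that estimate, over an interval of length at least $a\rho$.

Second, the transition points can be computed with a guaranteed error. Let $\Delta_-^{(N)}$ and $\Delta_+^{(N)}$ be the smallest and largest eigenvalues, over all $\theta$, of the restriction of $J$ to $N$ consecutive sites. Then

$$
0\le\pm\big(\Delta_\pm-\Delta_\pm^{(N)}\big)\le a(w+2)\Big(1-\cos\frac{\pi}{N+1}\Big). \tag{10}
$$

Third, let $h(b)$ be the norm of the Harper operator $T+\mathrm{diag}(2\cos x_n)$. For $a<1$,

$$
\Big|\Delta_\pm-\Big(\frac2a\pm h(b)\Big)\Big|\le2a . \tag{11}
$$

For the golden mean $b=(\sqrt5-1)/2$, the bounds of Boca and Zaharescu [15] give $2.56<h(b)\le2\sqrt2$. As $a\to0$, Eq. (8) places the transitions at $2/a-4$ and $2/a+2$, so both errors remain of order one. Equation (11) also shows that a closed form for $\Delta_\pm$ at small $a$ would give one for $h(b)$, and none is known.

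### D. Onset of localization for $|\alpha|<1$

Define the explicit series

$$
Z=\sum_{n\in\mathbb Z}\frac{r^{|n|}}{1-a\cos n\omega},\qquad r=\frac{1-\sqrt{1-a^2}}{a},\qquad \Delta_*=\frac{2\sqrt{1-a^2}}{a\,Z}. \tag{12}
$$

We show in Appendix B that, for all $0<a<1$ and all irrational $b$,

$$
\frac{2(1-a)^2}{a}<\Delta_*\le\Delta_-\le(1+a)\,\Delta_* . \tag{13}
$$

The first estimate in Eq. (8) is what $\Delta_*$ becomes when every $\cos n\omega$ is replaced by $1$. For irrational $b$, only those $n$ with $nb$ close to an integer give such large terms. Counting them leads to

$$
\boxed{\Delta_-\asymp\Phi(\eta)=\min_{q\ge1}\big[\,q\,\eta^2+\eta\,\|qb\|_{\mathbb Z}\big],\qquad \eta=1-a\le\tfrac12 .} \tag{14}
$$

Here $q$ is an integer and $\|y\|_{\mathbb Z}$ is the distance from $y$ to the nearest integer. The symbol $\asymp$ means that the ratio lies between two positive absolute constants, independent of both $a$ and $b$.

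Equation (14) has three consequences as $a\to1^-$.

(i) For every irrational $b$, the ratio $\Delta_-/(1-a)^2$ tends to infinity. The completely extended region is wider than Eq. (8) predicts by an unbounded factor.

(ii) One always has $\Delta_-=O((1-a)^{3/2})$. A matching lower bound holds if and only if $b$ is badly approximable, that is, $\inf_q q\|qb\|_{\mathbb Z}>0$. This includes the golden mean.

(iii) Let $\mu\in[2,\infty]$ be the irrationality exponent of $b$, the supremum of all $m$ for which $\|qb\|_{\mathbb Z}<q^{1-m}$ has infinitely many solutions. Then

$$
\limsup_{a\to1^-}\frac{\ln\Delta_-}{\ln(1-a)}=2-\frac1\mu . \tag{15}
$$

For almost every $b$ one has $\mu=2$, and by (ii) the ratio then converges to $3/2$.

These results carry over to the model of Ref. [4], with hopping $e^{-p|n-j|}$ and potential $\lambda'\cos(2\pi nb+\theta)$. Up to an energy shift and a factor $\lambda'/2$, its Aubry dual is Eq. (2) with $a=1/\cosh p$ and $\Delta=2\tanh p/\lambda'$ [8,16]. Duality preserves the density of states, so this model has spectrum on both sides of its mobility edge exactly when

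$$
2\tanh p/\Delta_+<|\lambda'|<2\tanh p/\Delta_- .
$$

### E. Disappearance of critical states for $|\alpha|\ge1$

Now $w=2$, and $d_n=2+2\cos x_n$ comes arbitrarily close to zero. The norm of the $n$th column of $J$ tends to zero with $d_n$, so $0\in\sigma(J)$. Equation (5) gives

$$
F(\Delta)<1\ \text{ for all }\Delta\neq0,\qquad F(\Delta)>0\iff|\Delta|<\Delta_+ . \tag{16}
$$

A completely critical region therefore does not exist, although $F\to1$ as $\Delta\to0$. The critical fraction decreases monotonically and reaches zero exactly at $|\Delta|=\Delta_+$.

This threshold can be found algebraically. Put $f_n=1+a\cos n\omega$ and define

$$
\begin{aligned}
p_1(z)&=z-2f_0,\qquad p_2(z)=(z-2f_1)\,p_1(z)-2f_0f_1,\\
p_{n+1}(z)&=(z-2f_n)\,p_n(z)-f_{n-1}f_n\,p_{n-1}(z)\qquad(n\ge2).
\end{aligned} \tag{17}
$$

We claim that all roots of $p_k$ are real whenever $f_k=0$, and that for every integer $k\ge1$,

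$$
\boxed{a\cos(2\pi kb)=-1\quad\Longrightarrow\quad \Delta_+\ \text{is the largest root of }p_k .} \tag{18}
$$

The proof uses an invariant space of trigonometric polynomials, as in quasi-exactly solvable difference equations [17,18]. Such a space normally yields only a few spectral values. Here positivity shows that the top of the whole spectrum is one of them.

Let $d(x)=2+2\cos x$, and define on continuous $2\pi$-periodic functions

$$
(\mathcal Lg)(x)=d(x)g(x)+\frac a2\big[d(x+\omega)g(x+\omega)+d(x-\omega)g(x-\omega)\big].
$$

This operator maps nonnegative functions to nonnegative functions. Choose $\theta$ so that all $d_n>0$. By Eq. (4),

$$
v_n=\sqrt{d_n}\,g(x_n)\quad\Longrightarrow\quad (Jv)_n=\sqrt{d_n}\,(\mathcal Lg)(x_n). \tag{19}
$$

Direct calculation gives

$$
\mathcal L\cos nx=f_{n-1}\cos(n-1)x+2f_n\cos nx+f_{n+1}\cos(n+1)x .
$$

If $f_k=0$, the space $\mathcal P$ spanned by $1,\cos x,\dots,\cos(k-1)x$ is invariant. The restriction of $\mathcal L$ to $\mathcal P$ is tridiagonal. Using $\mathcal L1=2f_0+2f_1\cos x$ for its first column, we find that its characteristic polynomial is $p_k$. Let $R$ be the largest modulus of a root.

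Each root $\kappa$ has an eigenfunction $g\in\mathcal P$, and Eq. (19) turns it into a bounded nonzero solution of $Jv=\kappa v$. Either $v$ is square summable, or its truncations to long intervals form a Weyl sequence. In both cases $\kappa\in\sigma(J)$. All roots are therefore real, and $R\le\Delta_+$.

Conversely, for $z>R$ the series

$$
g_z=(z-\mathcal L|_{\mathcal P})^{-1}1=\sum_{m\ge0}z^{-m-1}\mathcal L^m1
$$

converges in $\mathcal P$. Its terms are nonnegative, so $g_z\ge1/z$. Moreover $\mathcal Lg_z=zg_z-1\le zg_z$. Equation (19) gives a positive sequence with $Jv\le zv$, and the Schur test of Appendix A yields $\Delta_+\le z$. Thus $\Delta_+=R$.

It remains to see that $+R$ is a root. If it were not, $g_z$ would be continuous in $z$ at $R$, and hence strictly positive for some $z<R$. The same test would give $\Delta_+\le z<R$, a contradiction. This proves Eq. (18).

The first two cases are

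$$
\begin{aligned}
a\cos\omega=-1:&\qquad \Delta_+=2(1+a),\\
a\cos2\omega=-1:&\qquad \Delta_+=f_0+f_1+\sqrt{f_0^2+f_1^2}.
\end{aligned} \tag{20}
$$

The first agrees with Eq. (9), whose two bounds coincide at $\rho=0$. For the golden mean it occurs at $a\approx1.356$, where $\Delta_+\approx4.712$.

Because $b$ is irrational, the values $a=-1/\cos k\omega$ with $\cos k\omega<0$ are dense in $[1,\infty)$. On this interval $J$ is affine in $a$, with slope $\frac12\mathcal D^{1/2}T\mathcal D^{1/2}$ of norm at most $4$. Hence $\Delta_+$ is convex in $a$, and

$$
|\Delta_+(a)-\Delta_+(a')|\le4|a-a'| . \tag{21}
$$

Equations (18) and (21) determine the entire boundary between the partially critical and the completely localized regions.

## III. Summary

We have shown that the response of the generalized GPD model to the parameter $\delta$ is governed by a single Jacobi operator. Its density of states gives the fraction of extended or critical states, and the extreme points of its spectrum give the exact transition points. These points depend on the frequency, although the mobility edges do not.

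For the bounded potential we enclosed both transition points in explicit bounds. The onset of localization obeys a Diophantine law, with exponent $3/2$ for the golden mean and for almost every frequency. For the unbounded potential the critical fraction decreases monotonically and is less than one whenever the potential is nonconstant. It vanishes at a threshold that is a root of an explicit polynomial on a dense set of $\alpha$.

## Appendix A: Bounds on the transition points

We use the Schur test in the following form. Let $M$ be symmetric with nonnegative entries, and suppose $Mv\le zv$ entrywise for a strictly positive sequence $v$. Then $\|M\|\le z$. This follows by inserting

$$
2|u_nu_m|\le|u_n|^2\,v_m/v_n+|u_m|^2\,v_n/v_m
$$

into $\langle u,Mu\rangle$.

To prove Eq. (9), choose $\theta$ with all $d_n>0$ and take $v_n=\sqrt{d_n}$. Then

$$
(Jv)_n=v_n\Big[d_n+\frac a2(d_{n+1}+d_{n-1})\Big]=v_n\big[w(1+a)+2\rho\cos x_n\big].
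$$

The Schur test gives the upper bound. For the lower bound, truncate $v$ to $L$ sites. Its Rayleigh quotient is

$$
\frac{\sum_{n=1}^Ld_n[w(1+a)+2\rho\cos x_n]+O(1)}{\sum_{n=1}^Ld_n}.
$$

The averages of $d_n$ and $d_n\cos x_n$ are $w$ and $1$, so this tends to $w(1+a)+2\rho/w$.

In Eq. (10), the left inequality is the variational principle. For the right inequality we use a partition of unity. Let $\chi(n)=\sqrt{2/(N+1)}\,\sin[\pi n/(N+1)]$ for $1\le n\le N$, and $\chi(n)=0$ otherwise. Then

$$
\sum_n\chi(n)^2=1,\qquad \sum_n\chi(n)\chi(n+1)=\cos\frac{\pi}{N+1}.
$$

Let $\chi_j$ be multiplication by $\chi(n-j)$, and put $J'=\sum_j\chi_jJ\chi_j$. Each $\chi_ju$ is supported on $N$ consecutive sites, and $\sum_j\|\chi_ju\|^2=\|u\|^2$. Hence $\Delta_-^{(N)}\le J'\le\Delta_+^{(N)}$.

The operator $J'$ has the same diagonal as $J$, and its off-diagonal entries are those of $J$ multiplied by $\cos[\pi/(N+1)]$. The latter entries are at most $a(w+2)/2$. So $\|J-J'\|$ is bounded by the right side of Eq. (10), which proves that equation.

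For Eq. (11), note that when $a<1$ the off-diagonal entries of $J$ are

$$
\sqrt{(1+a\cos x_n)(1+a\cos x_{n+1})}\in[1-a,\,1+a].
$$

Thus $J-2/a$ differs from the Harper operator by an operator of norm at most $2a$. The Harper spectrum is symmetric about zero, so its extreme points are $\pm h(b)$.

## Appendix B: The onset of localization

### 1. Proof of Eq. (13)

For $0<s<1$, let

$$
P_s(y)=\sum_{n\in\mathbb Z}s^{|n|}e^{iny}=\frac{1-s^2}{1-2s\cos y+s^2}>0 .
$$

Since $a=2r/(1+r^2)$,

$$
W(y):=\frac1{1-a\cos y}=\frac{P_r(y)}{\sqrt{1-a^2}} .
$$

The spectrum of $J$ does not depend on the phase, so we take $x_n=n\omega+\pi$. Then $d_n=2/[aW(n\omega)]$. After conjugation by $(-1)^n$, the inverse of $1+\frac a2T$ is $G/\sqrt{1-a^2}$, where $G_{nm}=r^{|n-m|}$ is positive definite. Writing $\hat W=\mathrm{diag}(W(n\omega))$, we obtain

$$
\frac1{\Delta_-}=\|J^{-1}\|=\frac{a}{2\sqrt{1-a^2}}\,\|M\|,\qquad M=\hat W^{1/2}G\,\hat W^{1/2}. \tag{B1}
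$$

We now show that $Z/(1+a)\le\|M\|\le Z$.

Expanding $W$ in its Fourier series gives

$$
Z_s(y):=\sum_ns^{|n|}W(y+n\omega)=\frac1{\sqrt{1-a^2}}\sum_mr^{|m|}P_s(m\omega)\,e^{imy}. \tag{B2}
$$

All coefficients are positive, so $Z_r(y)\le Z_r(0)=Z$. For $v_n=W(n\omega)^{1/2}$ we have $(Mv)_n=Z_r(n\omega)\,v_n$. The Schur test gives $\|M\|\le Z$.

For the lower bound, use $\|M\|=\|\hat W^{1/2}G^{1/2}\|^2$ and the trial vector $G^{1/2}e_0$, where $e_0$ is the basis vector at site $0$. The trial vector has norm one, so

$$
\|M\|\ge\langle Ge_0,\hat WGe_0\rangle=Z_{r^2}(0).
$$

The ratio

$$
\frac{P_{r^2}(y)}{P_r(y)}=\frac{(1+r^2)(1-2r\cos y+r^2)}{1-2r^2\cos y+r^4}
$$

decreases with $\cos y$, because its derivative has the sign of $-(1-r)(1-r^3)$. Its minimum is $(1+r^2)/(1+r)^2=1/(1+a)$. Equation (B2) then gives $Z_{r^2}(0)\ge Z/(1+a)$. With Eq. (B1), this proves $\Delta_*\le\Delta_-\le(1+a)\Delta_*$.

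Finally, $\cos n\omega<1$ for $n\ne0$, so

$$
Z<\frac1{1-a}\,\frac{1+r}{1-r}=\frac1{1-a}\sqrt{\frac{1+a}{1-a}} .
$$

This is the first inequality in Eq. (13).

### 2. Proof of Eq. (14)

Let $\frac12\le a<1$, $\varepsilon=\sqrt{1-a}$ and $r=e^{-\beta}$. Then $\cosh\beta-1=\varepsilon^2/a$, which implies $\varepsilon\le\beta\le2\varepsilon$. From $1-a\cos2\pi y=\varepsilon^2+2a\sin^2\pi y$ we get

$$
\varepsilon^2+\|y\|_{\mathbb Z}^2\ \le\ 1-a\cos2\pi y\ \le\ 20\,(\varepsilon^2+\|y\|_{\mathbb Z}^2). \tag{B3}
$$

As is customary in Diophantine approximation [19], we consider the planar lattice of covolume one

$$
\Lambda=\{(\varepsilon n,\ (nb-m)/\varepsilon):\ n,m\in\mathbb Z\}.
$$

Let $\ell$ be the length of its shortest nonzero vector in the maximum norm. Minkowski's theorem gives $\ell\le1$. Nonzero vectors with $n=0$ have length at least $1/\varepsilon>1$, so

$$
\ell=\min_{q\ge1}\max\{q\varepsilon,\ \|qb\|_{\mathbb Z}/\varepsilon\}.
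$$

To bound $Z$ from below, take a minimizing $q$ and keep only the terms $n=jq$ with $|j|\le1/\ell$. There are at least $1/\ell$ of them. Each satisfies $\beta|n|\le2$ and $\|nb\|_{\mathbb Z}\le\varepsilon$. By Eq. (B3),

$$
Z\ge\frac{e^{-2}}{40\,\ell\,\varepsilon^2}.
$$

To bound $Z$ from above, note that $\Lambda$ lies on lines parallel to its shortest vector. These lines are spaced at least $1/(\sqrt2\,\ell)\ge1/\sqrt2$ apart. A closed unit square with sides parallel to the axes meets at most three of them, and contains at most $1+1/\ell\le2/\ell$ points of each. It therefore contains at most $6/\ell$ lattice points. Using Eq. (B3) and summing over unit squares,

$$
Z\le\frac1{\varepsilon^2}\sum_{(t,y)\in\Lambda}\frac{e^{-|t|}}{1+y^2}\le\frac{A}{\ell\,\varepsilon^2},
$$

where $A$ is an absolute constant.

Thus $Z\asymp1/(\ell\varepsilon^2)$. Equations (12) and (13) give

$$
\Delta_-\asymp\varepsilon^3\ell=\min_{q\ge1}\max\{q\eta^2,\ \eta\|qb\|_{\mathbb Z}\},
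$$

which is equivalent to Eq. (14).

### 3. Consequences

For (i), write $\Phi/\eta^2=\min_q[q+\|qb\|_{\mathbb Z}/\eta]$. For any fixed $Q$, the bracket exceeds $Q$ when $q>Q$. For each $q\le Q$ it diverges as $\eta\to0$, since $b$ is irrational. Hence $\Phi/\eta^2\to\infty$.

For (ii), the bound $\ell\le1$ gives $\Phi\le2\eta^{3/2}$. The arithmetic-geometric mean inequality gives

$$
\Phi\ge2\eta^{3/2}\inf_q\sqrt{q\|qb\|_{\mathbb Z}} .
$$

Conversely, at $\eta=\|qb\|_{\mathbb Z}/q$ we have $\Phi\le2\eta^{3/2}\sqrt{q\|qb\|_{\mathbb Z}}$. So $\Phi/\eta^{3/2}$ stays away from zero exactly when $b$ is badly approximable.

For (iii), first let $1<m<\mu$. There are infinitely many $q$ with $\|qb\|_{\mathbb Z}<q^{1-m}$, and at $\eta=q^{-m}$ they give $\Phi\le2\eta^{2-1/m}$.

Next let $m>\mu$. Then $\|qb\|_{\mathbb Z}\ge c\,q^{1-m}$ for all $q$, with some $c>0$. If $q\ge\eta^{-1/m}$, the first term in $\Phi$ is at least $\eta^{2-1/m}$. Otherwise the second term is at least $c\,\eta^{2-1/m}$. Letting $m\to\mu$ from each side proves Eq. (15). For $\mu=\infty$, the upper bound on the exponent follows instead from $\Phi\ge\eta^2$.
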